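\documentclass[reqno,12pt]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\Brun}{\Br_{\mathrm{un}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Brauer groups of normic bundles]{A short proof of Wei's theorem on the Brauer groups of normic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an \'etale $k$-algebra $K$ and a nonconstant polynomial $P(t)$, Wei constructed partial compactifications of the variety $P(t)=N_{K/k}(\mathbf z)$ on which every Brauer class is unramified. We reprove this theorem in full, using cyclic algebras and monomial valuations. No Picard lattice, cohomology of tori or corestriction is needed.
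\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero, $K$ an \'etale $k$-algebra of degree $n$, and $P(t)\in k[t]$ a nonconstant polynomial. This note is about the normic bundle
\begin{equation}\label{eq:norm}
P(t)=N_{K/k}(\mathbf z).
\end{equation}

Over a number field, a conjecture of Colliot-Th\'el\`ene \cite{CT03} predicts that the Brauer--Manin obstruction governs the rational points on smooth proper models of \eqref{eq:norm}; see \cite{Wit18} for a survey. One therefore wants to know the Brauer group of such a model. Explicit models are available only in special cases, such as those of V\'arilly-Alvarado and Viray \cite{VV15}. Colliot-Th\'el\`ene, Harari and Skorobogatov \cite{CHS03} worked with a partial compactification instead, but its Brauer group can be too large \cite{Wei14}. Wei \cite{Wei22} enlarged it to varieties $X\subset X'$. He proved that the Brauer group of $X'$ is the unramified one, and that the same holds for $X$ when $K/k$ is a Galois field extension \cite[Theorem 2.7]{Wei22}. Liu \cite{Liu26} has since used this theorem to compute vertical Brauer groups. We know of no proof other than the original one.

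That proof builds on \cite{CHS03} to describe the geometric Picard group of $X'$ by a diagram of Galois lattices. It then uses the formula of Colliot-Th\'el\`ene and Sansuc for compactified tori \cite[Proposition 9.5]{CTS87}. Over a field with procyclic Galois group, it identifies the Brauer classes with sums of corestricted symbols, and finally it computes their residues.

The proof below does not determine the Brauer classes at all. It reduces to a cyclic algebra $(\chi,f)$, for which being unramified at a valuation $v$ is a congruence on $v(f)$. This congruence is \emph{additive in $v$}. We arrange that $f$ is a unit on the generic fibre of \eqref{eq:norm}, and on such units we write
\[
v=w+u.
\]
Here $w$ is an integral combination of orders of vanishing along divisors of $X'$, and $u$ is a valuation which is trivial on functions of $t$. The congruence holds for $w$ by hypothesis, and for $u$ because the generic fibre of $X'$ is proper.

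This decomposition is the new step. Two ideas are kept from Wei's proof: testing a residue on one Galois element at a time, and the gcd argument, with its choice of subsets, in Lemma~\ref{lem:vertical}. The description of cyclic algebras on a variety by functions whose divisor is a norm is classical (see \cite[Proposition 1.1]{CT14}), and monomial valuations are standard in toric geometry. All these steps are proved below.

Section~\ref{sec:construction} recalls $X'$ and $X$ and isolates the three properties that we use. Section~\ref{sec:proof} proves the theorem.

\bigskip
{\bf Terminology.}
Let $W$ be a smooth geometrically integral variety over a field $F$ of characteristic zero. We write $\Br_1(W)$ for the kernel of $\Br(W)\to\Br(W_{\bar F})$. A \emph{valuation} of $F(W)$ takes values in $\Z$ and is trivial on $F$; it is \emph{normalized} if it is onto $\Z$. A normalized valuation $v$, with residue field $\kappa(v)$, has a residue map
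\[
\partial_v:\Br(F(W))\to H^1(\kappa(v),\Q/\Z).
\]
These maps commute with restriction in extensions of ramification index one, in particular in finite extensions of the constant field. The intersection of their kernels is the \emph{unramified Brauer group} $\Brun(W)$. We use only the following textbook facts on Brauer groups (see \cite[Chapters 1, 3 and 6]{CTS21}).

\begin{enumerate}[(B1)]
\item $\Br(W)$ is the subgroup of $\Br(F(W))$ of classes with zero residue at every prime divisor of $W$. Thus it contains $\Brun(W)$, and the two are equal if $W$ is proper.

\item If $W$ is proper and $F$-rational, then $\Br(W)=\Br(F)$. Moreover $\Br(\bar k(t))=0$ (Tsen).

\item Let $E/F$ be cyclic with group $G$, and let $\chi:G\to\Q/\Z$ be injective. Every class in $\Br(F(W))$ split by $E(W)$ is a cyclic algebra $(\chi,f)$ with $f\in F(W)^\times$. Multiplying $f$ by a norm from $E(W)^\times$ does not change the class. Its residue at $v$ is $v(f)\,\chi|_{\kappa(v)}$.
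\end{enumerate}

In (B3), the order of $\chi|_{\kappa(v)}$ is that of the decomposition group $G_v\subset G$, the stabilizer of an extension of $v$ to $E(W)$. Hence
\begin{equation}\label{eq:residue}
\partial_v(\chi,f)=0\quad\Longleftrightarrow\quad \#G_v \text{ divides } v(f).
\end{equation}

\section{The partial compactifications}\label{sec:construction}

We recall the construction of \cite[\S2]{Wei22}. It starts with a birational change of variables after which $n$ divides $m=\deg P$. Glue \eqref{eq:norm} to the variety $t'^mP(1/t')=N_{K/k}(\mathbf z')$ by $t'=1/t$ and $\mathbf z'=\mathbf z/t^{m/n}$. This gives a variety $U$ over $\PP^1$. Let $U'\subset U$ be the complement of the fibres above the roots of $P$. It is a torsor over $\PP^1\setminus\{P=0\}$ under the norm one torus $T$ of $K/k$. Fix a smooth equivariant compactification $T^c$ of $T$ \cite{CHS05}.

Over $\bar k$, equation \eqref{eq:norm} reads
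\begin{equation}\label{eq:split}
P(t)=z_1\cdots z_n.
\end{equation}
The Galois group permutes the $z_j$, and hence their indices, as it permutes the $k$-algebra homomorphisms $K\to\bar k$.

For each irreducible factor $p$ of $P$, of exponent $e$, put $e'=\gcd(e,n)$. Run through the divisors $d>1$ of $e'$ in decreasing order and do the following. From the part of $U$ not yet modified, delete the points where $p$ and more than $d$ of the $z_j$ vanish. Blow up the ideals
\begin{equation}\label{eq:ideal}
\big(p^{e/d},\ z_j\ (j\in M)\big),\qquad M\subset\{1,\dots,n\},\quad \#M=d,
\end{equation}
which now define disjoint subschemes whose union is defined over $k$. Then delete the singular points that lie on the exceptional divisors. After all these steps, the variety is made smooth by deleting further points of $U$ at which at least two of the $z_j$ vanish. Gluing the result to $U'\times^TT^c$ along $U'$ gives $X'$. The variety $X$ is obtained in the same way, with only the step $d=e'$ performed.

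Let $Y$ denote $X'$ or $X$. It is smooth and geometrically integral, and $t$ defines a morphism $Y\to\PP^1$. Let $\eta$ be a root of $P$ of multiplicity $e$. We call a set $M\subset\{1,\dots,n\}$ \emph{admissible} for $\eta$ if
\[
\#M \text{ divides } e'\quad(\text{for }Y=X'),\qquad\qquad \#M=e'\quad(\text{for }Y=X).
\]

\begin{lem}\label{lem:model}
Let $E/k$ be a finite Galois extension which splits $K$ and $P$.
\begin{enumerate}[\upshape(a)]
\item The generic fibre of $Y\to\PP^1$ is a smooth compactification of the $k(t)$-variety \eqref{eq:norm}.
\item The fibre of $Y_E$ above a closed point of $\PP^1_E$ which is not a root of $P$ is integral.
\item For each root $\eta$ and each admissible $M$, the fibre of $Y_E$ above $\eta$ has a component $D_{\eta,M}$ of multiplicity one. These satisfy $\sigma D_{\eta,M}=D_{\sigma\eta,\sigma M}$ for $\sigma\in\Gal(E/k)$.
\end{enumerate}
\end{lem}

\begin{proof}
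Above $\PP^1\setminus\{P=0\}$, the variety $Y$ is $U'\times^TT^c$, a smooth proper family whose geometric fibres are copies of $T^c$. This gives (a) and (b).

For (c), let $p$ be the factor vanishing at $\eta$ and let $d=\#M$. Put $y_j=z_j/p^{e/d}$ for $j\in M$, and $y_j=z_j$ otherwise. Then \eqref{eq:split} becomes
\[
y_1\cdots y_n=P(t)/p(t)^e.
\]
The right side does not vanish at $\eta$. So above a neighbourhood of $\eta$ this equation defines a smooth family with fibres $\mathbb G_m^{n-1}$. If $d>1$, it is the chart of the blow-up of \eqref{eq:ideal} on which $p^{e/d}$ generates the ideal. If $d=1$, it is the open subset of $U_E$ where $z_j\ne0$ for all $j\notin M$. Its points above $\eta$ are smooth, and exactly the $z_j$ with $j\in M$ vanish there. Hence no deletion and no other blow-up affects them. Let $D_{\eta,M}$ be the closure of this fibre in $Y_E$. The definition is compatible with the Galois action.
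\end{proof}

\section{The Brauer groups of $X'$ and $X$}\label{sec:proof}

In this section, \emph{either $Y=X'$, or $Y=X$ and $K/k$ is a Galois field extension}. In the two lemmas, $E$ is as in Lemma~\ref{lem:model} and $G=\langle g\rangle$ is a cyclic subgroup of $\Gal(E/k)$. The first lemma produces $w$, and the second produces $u$.

\begin{lem}\label{lem:vertical}
Let $v$ be a $G$-invariant valuation of $E(Y)$. There is a $G$-invariant divisor $\sum c_DD$ on $Y_E$ such that $w=\sum c_D\ord_D$ agrees with $v$ on $E(t)^\times$.
\end{lem}

\begin{proof}
If $v$ is trivial on $E(t)$, take the zero divisor. Otherwise $v$ restricts to $a\ord_\eta$, where $a>0$ and $\eta$ is a closed point of $\PP^1_E$ fixed by $G$. If $D$ is a component of multiplicity one of the fibre above $\eta$, then $\ord_D$ restricts to $\ord_\eta$. So we need a $G$-invariant combination of such components whose coefficients add up to $a$. If $\eta$ is not a root of $P$, take $a$ times the fibre.

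Suppose that $\eta$ is a root of multiplicity $e$. Let $O_1,\dots,O_r$ be the orbits of $g$ in $\{1,\dots,n\}$, let $n_i=\#O_i$, and put
\[
d=\gcd(e,n_1,\dots,n_r).
\]
Then $d$ divides $e'$. By \eqref{eq:split} we have $ea=\sum_jv(z_j)$, and $v(z_j)$ is constant on each orbit. So $ea$ lies in the ideal $(n_1,\dots,n_r)$ of $\Z$, and therefore so does $da=\gcd(ea,n_1a,\dots,n_ra)$. Thus
\[
a=\sum_{i=1}^r a_i\,\frac{n_i}{d}\qquad\text{with } a_i\in\Z.
\]

For each $i$ there is an admissible set $M_i$ stable under $g^{n_i/d}$. Indeed, the orbits of $g^{n_i/d}$ in $O_i$ have $d$ elements, and for $Y=X'$ we take one of them. For $Y=X$, the element $g$ acts on the indices as a translation of the group $\Gal(K/k)$, so the $n_i$ are all equal. Then every orbit of $g^{n_i/d}$ in $\{1,\dots,n\}$ has $d$ elements, and we take the union of $e'/d$ of these $n/d$ orbits. In both cases, Lemma~\ref{lem:model}(c) shows that the divisor
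\[
\sum_{i=1}^r a_i\sum_{l=0}^{n_i/d-1}D_{\eta,\,g^lM_i}
\]
has the required properties.
\end{proof}

The coordinate ring of \eqref{eq:norm} over $E(t)$ is
\[
R=E(t)[z_1,\dots,z_n]/(z_1\cdots z_n-P(t))=E(t)[z_1^{\pm1},\dots,z_{n-1}^{\pm1}].
\]
It is a $G$-stable unique factorization domain with fraction field $E(Y)$. Its units are the Laurent monomials with coefficient in $E(t)^\times$.

\begin{lem}\label{lem:monomial}
Every $G$-invariant homomorphism $\lambda:R^\times\to\Z$ which vanishes on $E(t)^\times$ extends to a $G$-invariant valuation $u$ of $E(Y)$.
\end{lem}

\begin{proof}
Give each monomial $x\in R^\times$ the degree $\lambda(x)$. This makes $R$ a $\Z$-graded domain, and $G$ preserves the grading. For $0\ne x\in R$, let $u(x)$ be the lowest degree of a nonzero homogeneous component of $x$. Then $u(xy)=u(x)+u(y)$ and $u(x+y)\ge\min(u(x),u(y))$. So $u$ extends to a $G$-invariant valuation of the fraction field.
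\end{proof}

We come to Wei's theorem.

\begin{thm}[{\cite[Theorem 2.7]{Wei22}}]\label{thm:main}
One has
\[
\Br_1(X')=\Br(X')=\Brun(X').
\]
When $K/k$ is a Galois field extension, one also has
\[
\Br_1(X)=\Br(X)=\Brun(X).
\]
\end{thm}

\begin{proof}
The generic fibre of $Y_{\bar k}\to\PP^1_{\bar k}$ is smooth and proper, and it is rational over $\bar k(t)$ by \eqref{eq:split}. Its Brauer group contains $\Br(Y_{\bar k})$ by (B1) and vanishes by (B2). Hence $\Br_1(Y)=\Br(Y)$.

Let $\alpha\in\Br(Y)$ and let $v$ be a normalized valuation of $k(Y)$. By (B1), it remains to show that $\partial_v(\alpha)=0$.

\smallskip
(1) \emph{Reduction to a cyclic algebra.}
Choose a finite Galois extension $E/k$ which splits $K$ and $P$ and is such that $\alpha$ vanishes over $E(Y)$. Extend $v$ to $E(Y)$. The extension is unramified, so the stabilizer $H\subset\Gal(E/k)$ of $v$ is the Galois group of the residue field extension. Since $\alpha$ vanishes over $E(Y)$, the residue $\partial_v(\alpha)$ is a character of $H$.

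Let $g\in H$, $G=\langle g\rangle$ and $F=E^G$. The restriction of this character to $G$ is the residue at $v$ of $\alpha_F\in\Br(Y_F)$. By (B3) we can write $\alpha_F=(\chi,f)$ with $f\in F(Y)^\times$. As $g$ is arbitrary, \eqref{eq:residue} reduces us to proving that
\begin{equation}\label{eq:goal}
\#G\text{ divides }v(f).
\end{equation}

\smallskip
(2) \emph{We may assume that $f\in R^\times$.}
Since $\alpha_F\in\Br(Y_F)$, \eqref{eq:residue} shows that
\begin{equation}\label{eq:divisor}
\#G_D\text{ divides }\ord_D(f)
\end{equation}
for every prime divisor $D$ of $Y_E$, where $G_D\subset G$ is its stabilizer. Hence
\[
\dv(f)=\sum_{\sigma\in G}\sigma\Delta,\qquad\text{where}\quad\Delta=\sum_{D}\frac{\ord_D(f)}{\#G_D}\,D
\]
and the last sum runs over representatives of the $G$-orbits of prime divisors. Now $\Spec R$ is a $G$-stable open subset of the generic fibre of $Y_E$, and $R$ has unique factorization. So $\Delta$ agrees on $\Spec R$ with the divisor of some $h\in E(Y)^\times$. Replace $f$ by $f/\prod_{\sigma\in G}\sigma(h)$. Then $f\in R^\times$. The class $(\chi,f)$ is unchanged, so \eqref{eq:divisor} still holds.

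\smallskip
(3) \emph{Decomposition of $v$.}
Let $w=\sum c_D\ord_D$ be given by Lemma~\ref{lem:vertical}. The homomorphism $v-w$ is $G$-invariant and vanishes on $E(t)^\times$. By Lemma~\ref{lem:monomial}, it agrees on $R^\times$ with a $G$-invariant valuation $u$. In particular $u$ is trivial on $E(t)$, and
\[
v(f)=w(f)+u(f).
\]

The orbit of a prime divisor $D$ contributes $c_D\,[G:G_D]\ord_D(f)$ to $w(f)$. So $\#G$ divides $w(f)$, by \eqref{eq:divisor}.

The valuation $u$ is either zero or a positive multiple of a normalized $G$-invariant valuation $u_0$ which is trivial on $E(t)$. The class $\alpha_F$ lies in the Brauer group of the generic fibre of $Y_F$, which is smooth and proper over $F(t)$. By (B1) for this $F(t)$-variety, $\alpha_F$ has zero residue at $u_0$. So $\#G$ divides $u(f)$, by \eqref{eq:residue}.

This proves \eqref{eq:goal}, and with it the theorem.
\end{proof}

\begin{rem}
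The proof applies to any smooth model $Y\to\PP^1$ of \eqref{eq:norm} with the properties of Lemma~\ref{lem:model}. The Galois hypothesis served only to ensure that the orbits of each Galois element on $\{1,\dots,n\}$ have equal length. These conditions survive any extension $L/k$ of the ground field. So the theorem also holds for $X'_L$ and, when $K/k$ is Galois, for $X_L$, as stated in \cite[Remark 2.8]{Wei22}.
\end{rem}

\end{document}
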